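\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsb}{{\boldsymbol{b}}}
\newcommand{\bsc}{{\boldsymbol{c}}}
\newcommand{\bsn}{{\boldsymbol{n}}}
\newcommand{\bsy}{{\boldsymbol{y}}}
\newcommand{\bsz}{{\boldsymbol{z}}}
\newcommand{\bsnu}{{\boldsymbol{\nu}}}
\newcommand{\bska}{{\boldsymbol{\kappa}}}
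\newcommand{\bssi}{{\boldsymbol{\sigma}}}
\newcommand{\bsth}{{\boldsymbol{\theta}}}
\newcommand{\setu}{{\mathfrak{u}}}
\newcommand{\setv}{{\mathfrak{v}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\nf}{\|f\|_{\bsb,\eps}}

\title{Quasi-Monte Carlo integration at the optimal rate\\
for holomorphic, parametric operator equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equal weight quadrature for $(\bsb,p,\eps)$-holomorphic functions of
countably many variables. Solution families of nonlinear operator equations with
random field inputs are the main examples. For $\bsb\in\ell^p$, $0<p<1$, Dick,
Le Gia and Schwab obtained the dimension-independent error $O(N^{-1/p})$ with
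$N$ Quasi-Monte Carlo (QMC) points. We construct digital nets from generalized
Goppa codes whose error is $O(N^{-(2/p-1)+\delta})$ for every $\delta>0$. It is
$O(N^{-(2/p-1)})$ if, in addition, $b_j^p=O(1/(j\log j))$. Thus QMC attains the
rate of Smolyak quadrature. We prove that no deterministic algorithm has a larger
exponent. A single sequence of nets attains this exponent for all $p$, $\bsb$ and
$\eps$ at once. For given data, a good net is found by a search over one binary
polynomial. We also show that the optimal exponent for randomized algorithms with
arbitrary weights is $2/p-1/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the random input of an operator equation is expanded in a basis, the mean of
the solution becomes an integral over infinitely many parameters $y_j\in[-1,1]$.
Each evaluation of the integrand requires an approximate solve. One therefore
wants quadratures whose error decays quickly in the number $N$ of nodes, at a rate
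that does not depend on the number of parameters. QMC rules have the further merit
that, having equal weights, they never amplify the errors of the solves.

The attainable rate is governed by the exponent $p\in(0,1)$ for which the norms
$b_j$ of the basis elements are $p$-summable. For linear, affine-parametric
problems, rates up to one were proved in \cite{KSS}, and the rate $1/p$ in
\cite{DKLNS}. Dick, Le Gia and Schwab \cite{DLS} extended the rate $1/p$ to all
$(\bsb,p,\eps)$-holomorphic integrands, and hence to a large class of nonlinear
equations, using interlaced polynomial lattice rules. Extrapolated lattice rules
\cite{DGY} have the same rate. To our knowledge $1/p$ is still the best QMC rate
proved for this class; see \cite{RS} for a current application of the interlaced
rules. On the other hand, Zech and Schwab \cite{ZS} showed that Smolyak
quadrature, whose weights have both signs, converges with the rate $2/p-1$. This
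is larger than $1/p$ for every $p<1$.

We close this gap. We construct digital nets with $N=2^m$ points such that
\begin{equation}\label{eq:intro}
 \Big\|I(f)-\frac1N\sum_{n=0}^{N-1}f(\bsy_n)\Big\|\le C\,N^{-(2/p-1)}\,\nf .
\end{equation}
This holds as written under a mild regularity condition on $\bsb\in\ell^p$, and
with an arbitrarily small loss in the exponent for every $\bsb\in\ell^p$. We then
show that the exponent is optimal among all deterministic algorithms, and that
randomization raises the optimal exponent by exactly $1/2$.

The proof of \eqref{eq:intro} treats the binary digits of the $y_j$ as the
variables of integration. It attaches to each digit an irreducible polynomial
over $\F_2$, of low degree if the digit is influential. The net integrates a
product of digits exactly unless a fixed modulus of degree $m$ divides the
derivative of the corresponding product of polynomials. In characteristic two
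every derivative is a square, so this requires a total degree above $2m$ rather
than $m$. This is the source of the factor $2$ in the rate.

Several of these ideas have precedents. Kuperberg \cite{Kup} and Victoir
\cite{Vic} used codes and orthogonal arrays to thin cubature formulas. In
particular, Kuperberg wrote each coordinate as a weighted sum of signs and used
BCH codes to obtain equal weight formulas of optimal order of size, for fixed
polynomial degree in the isotropic setting. The codes we use are the generalized
Goppa codes of Bezzateev and Shekhunova \cite{BS}; see also \cite{LPZW}. The
doubling of their distance goes back to Goppa \cite{Gop}. Bounds on Walsh
coefficients by dyadic differences are due to Yoshiki \cite{Yos}. What is new here
is the matching of degrees to the anisotropy of the integrand, and an average
over the modulus that controls interactions of all orders at once.

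The paper is organized as follows. Section~\ref{sec:hol} describes the integrands
and the operator equations. Section~\ref{sec:reg} bounds their dependence on the
digits. Section~\ref{sec:qmc} contains the nets, the main result
(Theorem~\ref{thm:main} with Corollary~\ref{cor:univ}), and a combined bound for
quadrature, truncation and Petrov-Galerkin discretization.
Section~\ref{sec:constr} explains how to compute a good net.
Section~\ref{sec:opt} treats lower bounds and randomized algorithms.

\section{Holomorphic parametric operator equations}\label{sec:hol}

\subsection{Holomorphic integrands}

Let $U=[-1,1]^\N$ carry the product topology and the uniform probability measure
$\mu$, and write $I(f)=\int_U f\,\rd\mu$. Throughout, $\cZ$ is a complex Banach
space, $\eps>0$, $0<p<1$, and $\bsb\in\ell^p(\N)$ is positive and non-increasing.
For $s\in\N$ put
\[
 \cO_s=\Big\{\bsz\in\C^s:\ \sum_{j=1}^s b_j\,{\rm dist}(z_j,[-1,1])<\eps\Big\}.
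\]

\begin{definition}\label{def:H}
A continuous map $f:U\to\cZ$ belongs to $\cH(\bsb,\eps;\cZ)$ if, for every $s$,
the function $f_s(y_1,\dots,y_s)=f(y_1,\dots,y_s,0,0,\dots)$ extends
holomorphically to $\cO_s$, and
\[
 \nf:=\sup_{s\in\N}\ \sup_{\bsz\in\cO_s}\|f_s(\bsz)\|<\infty .
\]
\end{definition}

This class contains every continuous map that is $(\bsb,p,\eps)$-holomorphic in
the sense of \cite[Definition~2.1]{DLS}. Such a map has uniformly bounded,
separately holomorphic extensions to the polytubes
$\{{\rm dist}(z_j,[-1,1])\le\rho_j-1\ \forall j\}$ with $\rho_j>1$ and
$\sum_j(\rho_j-1)b_j\le\eps$. In the first $s$ variables the interiors of these
tubes cover $\cO_s$. The extensions are jointly holomorphic by Osgood's lemma,
and they agree on overlaps by the identity theorem.

Our sharpest bound needs the following condition.

\begin{assumption}\label{as:reg}
There is $L<\infty$ such that $b_j^p\le L/(j\log(j+1))$ for all $j\in\N$.
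\end{assumption}

\begin{remark}\label{rem:reg}
Monotonicity alone gives $b_j^p\le\|\bsb\|_{\ell^p}^p/j$. Hence
Assumption~\ref{as:reg} always holds with any $p'\in(p,1)$ in place of $p$. It
holds for $p$ itself if $j\,b_j^p$ is non-increasing, since then
$\|\bsb\|_{\ell^p}^p\ge j\,b_j^p\sum_{l\le j}1/l$. It also holds if
$\sum_jb_j^p\log(j+1)<\infty$, since this sum is at least
$\frac12 b_j^p\,j\log(j+1)$ for each $j$.
\end{remark}

\subsection{Operator equations and their discretization}

Consider a residual equation $\mathcal R(u;q)=0$ for $q$ in a Banach space $\cX$,
with input $u=\langle u\rangle+\sum_jy_j\psi_j$ and $b_j=\|\psi_j\|$. Let
$q(\bsy)$ be a branch of nonsingular solutions, and let $q^h(\bsy)$ be its
Petrov-Galerkin approximation. We use only two properties.

\begin{assumption}\label{as:pde}
After complexifying $\cX$, we have $q\in\cH(\bsb,\eps;\cX)$ for some $\eps>0$.
Moreover, $\sup_{\bsy\in U}\|q(\bsy)-q^h(\bsy)\|_\cX\le C h^t$ for some $t>0$ and
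all $0<h\le h_0$.
\end{assumption}

Both hold in the setting of \cite{DLS}. Holomorphy is Theorem~2.2 there, which
comes from \cite{CCS}. Continuity on $U$ follows from the Lipschitz dependence of
$q$ on $u$. The discretization bound is \cite[Proposition~2.2]{DLS}.

\section{Parametric regularity in the binary digits}\label{sec:reg}

Fix an enumeration $(j_i,a_i)_{i\in\N}$ of $\N^2$ along which $j_ia_i^2$ is
non-decreasing. The index $i$ stands for digit number $a_i$ of coordinate $j_i$.
At most $\sum_aX/a^2\le2X$ pairs satisfy $ja^2\le X$, so
\begin{equation}\label{eq:enum}
 i\le 2j_ia_i^2 .
\end{equation}
Define the continuous map $Y:U\to U$ and the digit weights $\beta_i$ by
\begin{equation}\label{eq:Y}
 Y(\bssi)_j=\sum_{i:\,j_i=j}2^{-a_i}\sigma_i,\qquad
 \beta_i=\frac e\eps\,2^{-a_i}\,b_{j_i}.
\end{equation}
If the $\sigma_i$ are independent uniform signs, then $Y(\bssi)$ has law $\mu$.
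Also $\sum_i\beta_i^p<\infty$.

The letters $\setu,\setv$ denote finite subsets of $\N$. We write
$\beta_\setu=\prod_{i\in\setu}\beta_i$, and likewise for other sequences. For
$J\subseteq\N$, the sequence $\bssi^J$ agrees with $\bssi$ on $J$ and is zero
elsewhere. Given $f\in\cH(\bsb,\eps;\cZ)$, we set $\Phi=f\circ Y$.

\begin{theorem}\label{thm:walsh}
Let $J\subset\N$ be finite, and expand
$\Phi(\bssi^J)=\sum_{\setu\subseteq J}\widehat\Phi_J(\setu)\,\sigma_\setu$ on
$\{-1,1\}^J$. Then
\[
 \|\widehat\Phi_J(\setu)\|\le\nf\,|\setu|!\,\beta_\setu,\qquad
 \|I(f)-\widehat\Phi_J(\emptyset)\|\le\nf\sum_{i\notin J}\beta_i^2 .
\]
\end{theorem}

The proof rests on a standard Cauchy estimate.

\begin{lemma}\label{lem:cauchy}
For finitely supported $\bssi\in U$ and $\bska\in\N_0^\N$ with $|\bska|<\infty$,
\[
 \|\partial^\bska\Phi(\bssi)\|\le\nf\,|\bska|!\prod_i\beta_i^{\kappa_i}.
\]
\end{lemma}

\begin{proof}
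We may assume $k=|\bska|\ge1$. Put $\nu_j=\sum_{i:\,j_i=j}\kappa_i$, so that
$|\bsnu|=k$. Choose $s$ so that $\bsy=Y(\bssi)$ and $\bsnu$ are supported in
$\{1,\dots,s\}$. In the variables with $\nu_j>0$, the open polydisc about $\bsy$
with radii $\eps\nu_j/(kb_j)$ lies in $\cO_s$. Cauchy's estimate, with
$\nu_j!\le\nu_j^{\nu_j}$ and $k^k\le e^kk!$, gives
\[
 \|\partial^\bsnu f_s(\bsy)\|
 \le\nf\prod_{j:\,\nu_j>0}\nu_j!\Big(\frac{kb_j}{\eps\nu_j}\Big)^{\nu_j}
 \le\nf\,k!\prod_j\Big(\frac{eb_j}\eps\Big)^{\nu_j}.
\]
Since $Y$ is linear,
$\partial^\bska\Phi(\bssi)=\prod_i2^{-a_i\kappa_i}\,\partial^\bsnu f_s(\bsy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walsh}]
For a smooth function $g$ of the variable $\sigma_i$, set
$E_ig=\frac12(g(1)+g(-1))$ and
\begin{equation}\label{eq:diff}
\begin{aligned}
 \nabla_ig&=\tfrac12(g(1)-g(-1))=\tfrac12\int_{-1}^1g'(r)\,\rd r,\\
 \Delta_ig&=E_ig-g(0)=\tfrac12\int_{-1}^1(1-|r|)\,g''(r)\,\rd r .
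\end{aligned}
\end{equation}
The coefficient $\widehat\Phi_J(\setu)$ is obtained by applying
$\prod_{i\in\setu}\nabla_i\prod_{i\in J\setminus\setu}E_i$ to $\Phi(\bssi^J)$. It
is thus an average of values of $(\prod_{i\in\setu}\partial_i)\Phi$, and
Lemma~\ref{lem:cauchy} gives the first bound.

For $i\notin J$, the difference
$\widehat\Phi_{J\cup\{i\}}(\emptyset)-\widehat\Phi_J(\emptyset)$ is an average of
values of $\Delta_i\Phi$. The kernel of $\Delta_i$ in \eqref{eq:diff} has mass
$1/2$, so the difference has norm at most $\nf\beta_i^2$. Add the missing indices
to $J$ one at a time. Since $\Phi$ is uniformly continuous on the compact space
$U$, the means $\widehat\Phi_J(\emptyset)$ converge to $I(f)$. This proves the
second bound.
\end{proof}

The factorials are handled by the next lemma; see \cite{Pan} for a systematic
study of such sums.

\begin{lemma}\label{lem:sum}
If $\theta_i\ge0$ and $\sum_i\theta_i<\infty$, then
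$S(\bsth):=\sum_\setu(|\setu|+1)!\,\theta_\setu<\infty$.
\end{lemma}

\begin{proof}
Choose $n$ with $\sum_{i>n}\theta_i\le1/2$. By monotone convergence,
\[
 S(\bsth)=\int_0^\infty re^{-r}\prod_{i\ge1}(1+r\theta_i)\,\rd r
 \le\int_0^\infty re^{-r/2}\prod_{i\le n}(1+r\theta_i)\,\rd r<\infty.\qedhere
\]
\end{proof}

\section{Quasi-Monte Carlo integration}\label{sec:qmc}

\subsection{Digital nets from generalized Goppa codes}

Let $\sG_d$ be the set of irreducible polynomials of degree $d$ in $\F_2[x]$.
The identity $2^d=\sum_{l\mid d}l\,|\sG_l|$ gives $d\,|\sG_d|\le2^d$ and then
$d\,|\sG_d|\ge2^d-2^{\lfloor d/2\rfloor+1}+2\ge2^{d-1}$. Thus
\begin{equation}\label{eq:count}
 \frac{2^d}{2d}\le|\sG_d|\le\frac{2^d}{d}.
\end{equation}
Fix $m\in\N$ and $N=2^m$. List all irreducible polynomials of degree different
from $m$ as $P_1,P_2,\dots$, with non-decreasing degrees $d_i=\deg P_i$.

If $d_i\ge3$, then all of $\sG_{d_i-1}$ or all of $\sG_{d_i-2}$ precedes $P_i$ in
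the list. So \eqref{eq:count} gives $2^{d_i}\le8\,i\,d_i$, which is trivially true
for $d_i\le2$ as well. It follows that $d_i=O(\log(i+1))$ and
$2^{d_i}=O(i\log(i+1))$. By \eqref{eq:enum} there is an absolute constant $C_0$,
in particular independent of $m$, with
\begin{equation}\label{eq:deg}
 2^{d_i}\le C_0\,a_i^3\,j_i\log(j_i+1).
\end{equation}

\begin{definition}[Goppa net]\label{def:net}
Let $G\in\sG_m$. Let $\bsc_i\in\F_2^m$ be the coefficient vector of the element
$P_i'/P_i$ of the field $\F_2[x]/(G)$. For $\bsn\in\F_2^m$ put
$\sigma_i(\bsn)=(-1)^{\bsn\cdot\bsc_i}$. For $J\subseteq\N$ define
\[
 Q_{G,J}(f)=\frac1N\sum_{\bsn\in\F_2^m}f\big(Y(\bssi(\bsn)^J)\big),
 \qquad Q_G=Q_{G,\N}.
\]
\end{definition}

Under the change of variables $y_j\mapsto(1-y_j)/2$, the nodes of $Q_G$ form a
digital net in base $2$. Row $a_i$ of the generating matrix of coordinate $j_i$ is
$\bsc_i$. The set $J$ selects the digits that are kept in a computation. The nodes
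of $Q_G$ depend on $G$ only, and not on $\bsb$, $p$ or $\eps$.

Write $F_\setu=\prod_{i\in\setu}P_i$ and $D_\setu=\deg F_\setu=\sum_{i\in\setu}d_i$.
Part (i) of the next lemma, and the case $D_\setu\le2m$ of part (ii), are the
usual distance argument for Goppa codes.

\begin{lemma}\label{lem:goppa}
Let $\setu\ne\emptyset$.
\begin{enumerate}
\item[(i)] The mean $N^{-1}\sum_\bsn\sigma_\setu(\bsn)$ is $1$ if $G\mid F_\setu'$,
and $0$ otherwise.
\item[(ii)] The proportion of $G\in\sG_m$ that divide $F_\setu'$ is zero if
$D_\setu\le2m$, and it is always at most $D_\setu/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean is $1$ if $\sum_{i\in\setu}\bsc_i=0$, and $0$ otherwise. Since
$\sum_{i\in\setu}P_i'/P_i=F_\setu'/F_\setu$ and $G\nmid F_\setu$, we obtain (i).

The polynomial $F_\setu$ is nonconstant and has simple roots, so $F_\setu'\ne0$.
A derivative in $\F_2[x]$ contains only even powers of $x$. Hence $F_\setu'=H^2$
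with $H\neq0$ and $\deg H<D_\setu/2$. An irreducible $G$ divides $F_\setu'$ only if
it divides $H$. So fewer than $D_\setu/(2m)$ elements of $\sG_m$ divide
$F_\setu'$. Together with $|\sG_m|\ge N/(2m)$, this proves (ii).
\end{proof}

We measure the quality of a modulus by
\begin{equation}\label{eq:crit}
 \cE_J(G)=\sum_{\substack{\emptyset\ne\setu\subseteq J\\ G\mid F_\setu'}}
 |\setu|!\,\beta_\setu,\qquad \cE(G)=\cE_\N(G).
\end{equation}

\begin{proposition}\label{prop:wce}
For all $G\in\sG_m$, $J\subseteq\N$ and $f\in\cH(\bsb,\eps;\cZ)$,
\[
 \|I(f)-Q_{G,J}(f)\|\le\nf\Big(\cE_J(G)+\sum_{i\notin J}\beta_i^2\Big).
\]
\end{proposition}

\begin{proof}
If $J$ is finite, Lemma~\ref{lem:goppa}(i) shows that
$Q_{G,J}(f)-\widehat\Phi_J(\emptyset)$ is the sum of the $\widehat\Phi_J(\setu)$
over the sets $\setu$ in \eqref{eq:crit}. Now apply Theorem~\ref{thm:walsh}. If
$J$ is infinite, apply this to $J\cap\{1,\dots,n\}$, let $n\to\infty$, and use the
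continuity of $\Phi$.
\end{proof}

\subsection{Convergence rate}

\begin{theorem}\label{thm:main}
Let $\bsb\in\ell^p$, $0<p<1$, satisfy Assumption~\ref{as:reg}, and let $\eps>0$.
There is $C=C(\bsb,p,\eps)$ such that, for every $m\in\N$ and $N=2^m$,
\begin{equation}\label{eq:avg}
 \frac1{|\sG_m|}\sum_{G\in\sG_m}\cE(G)\le C\,N^{-(2/p-1)} .
\end{equation}
Consequently, at least half of the moduli $G\in\sG_m$ satisfy
\[
 \|I(f)-Q_G(f)\|\le2C\,N^{-(2/p-1)}\,\nf
\]
for all Banach spaces $\cZ$ and all $f\in\cH(\bsb,\eps;\cZ)$.
\end{theorem}

\begin{proof}
By \eqref{eq:Y}, \eqref{eq:deg} and Assumption~\ref{as:reg},
\[
 \beta_i\,2^{d_i/p}\le\Theta:=\frac e\eps\,(C_0L)^{1/p}\,\sup_{a\in\N}2^{-a}a^{3/p}<\infty .
\]
Put $\tau=1/p-1>0$ and $\theta_i=\beta_i2^{\tau d_i}$. We need two bounds on
$\theta_i$. First,
\[
 \theta_i=\beta_i^p\,(\beta_i2^{d_i/p})^{1-p}\le\bar\theta_i:=\Theta^{1-p}\beta_i^p .
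\]
The sequence $\bar\bsth$ is summable and independent of $m$. Thus
$S(\bsth)\le S(\bar\bsth)<\infty$ by Lemma~\ref{lem:sum}. Second,
$\theta_i\le\Theta\,2^{-d_i}$, so \eqref{eq:count} gives
\begin{equation}\label{eq:level}
 \sum_{i:\,d_i=d}d_i\,\theta_i\le\Theta\qquad\text{for every } d .
\end{equation}

For $D\ge1$ let $W_D=\sum_{\setu:\,D_\setu=D}|\setu|!\,\theta_\setu$. In each term
of $D\,W_D$ write $D=\sum_{i\in\setu}d_i$, and substitute
$\setv=\setu\setminus\{i\}$. By \eqref{eq:level},
\begin{equation}\label{eq:WD}
 D\,W_D=\sum_\setv(|\setv|+1)!\,\theta_\setv
 \sum_{\substack{i\notin\setv\\ d_i=D-D_\setv}}d_i\,\theta_i
 \le\Theta\,S(\bar\bsth).
\end{equation}
Since $\beta_\setu=2^{-\tau D_\setu}\theta_\setu$, Lemma~\ref{lem:goppa}(ii) and
\eqref{eq:WD} yield
\[
 \frac1{|\sG_m|}\sum_{G\in\sG_m}\cE(G)
 \le\frac1N\sum_{D>2m}2^{-\tau D}\,D\,W_D
 \le\frac{\Theta\,S(\bar\bsth)}{2^\tau-1}\,N^{-1-2\tau}.
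\]
As $1+2\tau=2/p-1$, this is \eqref{eq:avg}. The last assertion follows from
Markov's inequality and Proposition~\ref{prop:wce}.
\end{proof}

At the price of an arbitrarily small loss in the exponent, we can drop
Assumption~\ref{as:reg} and make the rule independent of the data.

\begin{corollary}\label{cor:univ}
For every $m$ there is a set $\sG_m^*\subseteq\sG_m$, depending only on $m$ and
containing at least half of $\sG_m$, with the following property. For every
$0<p<1$, every positive non-increasing $\bsb\in\ell^p$ and all $\eps,\delta>0$,
there is $C=C(\bsb,p,\eps,\delta)$ such that
\[
 \|I(f)-Q_G(f)\|\le C\,N^{-(2/p-1)+\delta}\,\nf
\]
for all $m\in\N$, $G\in\sG_m^*$ and $f\in\cH(\bsb,\eps;\cZ)$.
\end{corollary}

\begin{proof}
Enumerate the triples $(K_l,r_l,p_l)$, $l\in\N$, with $K_l\in\N$ and positive
rationals $r_l,p_l$ such that $1/r_l<p_l<1$. Let $\cE^{(l)}$ be the criterion
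\eqref{eq:crit} for the sequence $(K_lj^{-r_l})_j$ and $\eps=1$.
Theorem~\ref{thm:main} applies to it with the exponent $p_l$ and some constant
$C_l$. Therefore
\[
 \Psi(G)=\sum_{l\ge1}2^{-l}\,C_l^{-1}\,N^{2/p_l-1}\,\cE^{(l)}(G)
\]
has mean at most $1$ on $\sG_m$. Let $\sG_m^*=\{G:\Psi(G)\le2\}$.

Given $\bsb,p,\eps,\delta$, choose $l$ with $K_l\ge\|\bsb\|_{\ell^p}/\eps$,
$r_l\le1/p$ and $2/p_l\ge2/p-\delta$. Then $b_j/\eps\le K_lj^{-r_l}$ for all $j$.
Hence $\cE(G)\le\cE^{(l)}(G)\le2^{l+1}C_lN^{-(2/p-1)+\delta}$ on $\sG_m^*$, and
Proposition~\ref{prop:wce} completes the proof.
\end{proof}

Since $2/p-1>1/p$, the corollary improves the rate of \cite{DLS} for every
$\bsb\in\ell^p$ and every $0<p<1$.

\begin{remark}
Holomorphy enters only through bounds of the form
$\|\partial^\bsnu f_s\|\le c\,|\bsnu|!\prod_j(Kb_j)^{\nu_j}$. The results therefore
also cover the affine-parametric problems of \cite{DKLNS} with $p<1$. We use these
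bounds for all $\bsnu$, whereas the interlaced rules need them only for
$\nu_j\le\lfloor1/p\rfloor+1$.
\end{remark}

\subsection{Combined error bound}

In computations we keep $A$ digits of $s$ coordinates, that is, we take
\[
 J=J_{s,A}=\{i:\ j_i\le s,\ a_i\le A\}.
\]
Call $G\in\sG_m$ \emph{good for $J$} if $\cE_J(G)$ is at most twice its mean over
$\sG_m$. At least half of the moduli are good for $J$, and so is every minimizer
of $\cE_J$.

\begin{theorem}\label{thm:comb}
Let Assumptions~\ref{as:reg} and~\ref{as:pde} hold, and let $G\in\sG_m$ be good for
$J=J_{s,A}$. Then
\[
 \|I(q)-Q_{G,J}(q^h)\|_\cX\le C\big(N^{-(2/p-1)}+s^{-(2/p-1)}+4^{-A}+h^t\big),
\]
with $C$ independent of $N$, $s$, $A$ and $h$. Without Assumption~\ref{as:reg} the
same holds with $N^{-(2/p-1)+\delta}$ as the first term, for every $\delta>0$.
\end{theorem}

\begin{proof}
Because the weights are equal, $\|Q_{G,J}(q-q^h)\|_\cX\le Ch^t$. Apply
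Proposition~\ref{prop:wce} to $q$. Since $\cE_J\le\cE$, the term $\cE_J(G)$ is at
most twice the right side of \eqref{eq:avg}. Without Assumption~\ref{as:reg}, use
\eqref{eq:avg} for an exponent slightly larger than $p$
(Remark~\ref{rem:reg}). Finally,
\[
 \sum_{i\notin J}\beta_i^2\le\frac{e^2}{3\eps^2}
 \Big(\sum_{j>s}b_j^2+4^{-A}\sum_{j\ge1}b_j^2\Big),
\]
and $\sum_{j>s}b_j^2\le b_s^{2-p}\|\bsb\|_{\ell^p}^p\le\|\bsb\|_{\ell^p}^2\,s^{-(2/p-1)}$.
\end{proof}

The choice $s=N$, $A=\lceil m/p\rceil$ preserves the rate. The corresponding bound
in \cite[Theorem~4.2]{DLS} is $N^{-1/p}+s^{-(1/p-1)}+h^t$. The better truncation
rate $2/p-1$ is already known \cite{Gan,GK}; the improvement here is the term in
$N$.

\section{Construction of the modulus}\label{sec:constr}

Let $J=J_{s,A}$, so that $|J|=sA$. By \eqref{eq:enum}, only polynomials $P_i$ with
$i\le2sA^2$ occur. They can be listed by a sieve, and each $\bsc_i$ requires one
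inversion modulo $G$. By Lemma~\ref{lem:goppa}(i),
\[
 \cE_J(G)=\frac1N\sum_{\bsn\in\F_2^m}\sum_{k=1}^{|J|}V_k(\bsn),\qquad
 V_k(\bsn)=k!\sum_{\setu\subseteq J,\ |\setu|=k}\beta_\setu\,\sigma_\setu(\bsn).
\]
To compute these numbers for a given $\bsn$, start from $V_0=1$ and $V_k=0$ for
$k\ge1$. For each $i\in J$ perform the updates
\[
 V_k\leftarrow V_k+k\,\beta_i\,\sigma_i(\bsn)\,V_{k-1},\qquad k=|J|,\dots,1 .
\]
Once the signs are available, $\cE_J(G)$ thus costs $O(Ns^2A^2)$ arithmetic
operations. By Proposition~\ref{prop:wce} its value certifies the error of the
rule.

The best of $R$ independent, uniformly drawn moduli is good for $J$ with
probability at least $1-2^{-R}$. An exhaustive search over the at most $N/m$
moduli finds a good one deterministically. The cost per candidate is linear in $N$
and quadratic in $s$, like the update cost of the component-by-component
construction in \cite{DLS}.

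\begin{remark}
A weaker bound needs no search at all. Under Assumption~\ref{as:reg}, and with the
notation of the proof of Theorem~\ref{thm:main}, \emph{every} $G\in\sG_m$ satisfies
\[
 \cE(G)\le\sum_{D>2m}2^{-\tau D}W_D\le S(\bar\bsth)\,N^{-(2/p-2)} .
\]
For $p<1/2$ this is already better than $N^{-1/p}$.
\end{remark}

\section{Optimality and randomization}\label{sec:opt}

Let $\mathcal B$ be the set of real-valued $f\in\cH(\bsb,\eps;\C)$ with $\nf\le1$.
Put $K=(\|\bsb\|_{\ell^1}+\eps)^2$, so that
\begin{equation}\label{eq:K}
 \Big(\sum_{j\le s}b_j|z_j|\Big)^2\le K\qquad\text{for all }\bsz\in\cO_s .
\end{equation}
An algorithm may choose its nodes in $U$ adaptively and may process the function
values in any way. For lower bounds on approximation, rather than integration, in
such classes see \cite{ADM}.

\subsection{Deterministic algorithms}

The following bound is an anisotropic form of the classical argument with squares
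of polynomials that vanish at the nodes \cite{Str}.

\begin{theorem}\label{thm:lower}
Every deterministic algorithm $\mathcal A$ that uses at most $N$ function values
satisfies
\[
 \sup_{f\in\mathcal B}|I(f)-\mathcal A(f)|\ge\frac1{3K}\sum_{j>N}b_j^2 .
\]
\end{theorem}

\begin{proof}
Fix $M>N$ and write $v(\bsy)=(b_jy_j)_{j\le M}$. Consider the nodes that
$\mathcal A$ uses on the zero function. Let $\Pi$ be the orthogonal projection of
$\R^M$ onto the orthogonal complement of their images under $v$, and put
$f(\bsy)=K^{-1}v(\bsy)^\top\Pi\,v(\bsy)$. For complex $v$ we have
$|v^\top\Pi v|\le\|v\|_2^2\le\|v\|_1^2$, so $\pm f\in\mathcal B$ by \eqref{eq:K}.

Both $f$ and $-f$ vanish at these nodes, so $\mathcal A$ returns the same value for
them. Its worst-case error is therefore at least
$I(f)=(3K)^{-1}\sum_{j\le M}\Pi_{jj}b_j^2$. The numbers $1-\Pi_{jj}$ lie in $[0,1]$
and have sum at most $N$. Since $\bsb$ is non-increasing,
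$\sum_{j\le M}\Pi_{jj}b_j^2\ge\sum_{N<j\le M}b_j^2$. Let $M\to\infty$.
\end{proof}

The sequence
\begin{equation}\label{eq:example}
 b_j=\big(j\log^2(j+1)\big)^{-1/p}
\end{equation}
lies in $\ell^p$ and satisfies Assumption~\ref{as:reg}. For it the lower bound has
order $N^{-(2/p-1)}(\log N)^{-4/p}$. Hence the exponent in Theorem~\ref{thm:main}
cannot be increased, even with arbitrary weights or adaptivity.

\subsection{Randomized algorithms}

A randomized algorithm is a jointly measurable family of deterministic algorithms,
indexed by a random element. Its cost is the expected number of function values,
in the worst case over the integrands. The upper bound below combines an anchored
decomposition with random selection of its terms, in the spirit of \cite{RG}. The
lower bound reduces to trace estimation from quadratic forms, a problem studied
in \cite{WWZ}.

\begin{theorem}\label{thm:rand}
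Let $\bsb\in\ell^p$, $0<p<1$, and $N\in\N$. Assumption~\ref{as:reg} is not required.
\begin{enumerate}
\item[(i)] There is an unbiased randomized quadrature $\widehat Q$ of cost at most
$N$ such that, for every Hilbert space $\cZ$ and every $f\in\cH(\bsb,\eps;\cZ)$,
\[
 \big(\E\|I(f)-\widehat Q(f)\|^2\big)^{1/2}\le C(\bsb,p,\eps)\,N^{-(2/p-1/2)}\,\nf .
\]
\item[(ii)] There is an absolute constant $c>0$ such that every randomized
algorithm $\mathcal A$ of cost at most $N$ satisfies
\[
 \sup_{f\in\mathcal B}\E|I(f)-\mathcal A(f)|\ge\frac cK\,b_{8N}^2\sqrt{\frac N{\log(N+1)}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Assume $\nf\le1$. Let $w_\setu$ be the result of applying
$\prod_{i\in\setu}\Delta_i$ to $\Phi(\bssi^\setu)$. It is a linear combination of
$3^{|\setu|}$ values of $f$. By \eqref{eq:diff}, Lemma~\ref{lem:cauchy} and
$(2k)!\le4^k(k!)^2$,
\[
 \|w_\setu\|\le\gamma_\setu^2,\qquad\gamma_\setu:=2^{|\setu|}\,|\setu|!\,\beta_\setu .
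\]
Lemma~\ref{lem:sum}, applied to $\theta_i=6\beta_i^p$, shows that
$\Gamma:=\sum_\setu3^{|\setu|}\gamma_\setu^p<\infty$. In particular
$\sum_\setu\|w_\setu\|<\infty$. Expanding $E_ig=g(0)+\Delta_ig$ for each $i$ in a
finite set $J$ gives $\widehat\Phi_J(\emptyset)=\sum_{\setu\subseteq J}w_\setu$.
Hence $I(f)=\sum_\setu w_\setu$ by Theorem~\ref{thm:walsh}.

Let $T=N/\Gamma$. Select each $\setu$ independently with probability
$\pi_\setu=\min(1,T\gamma_\setu^p)$, and let $\widehat Q(f)$ be the sum of
$w_\setu/\pi_\setu$ over the selected sets. The cost is at most
$\sum_\setu3^{|\setu|}\pi_\setu\le N$, and the estimator is unbiased. Its mean
square error is
\[
 \sum_\setu\Big(\frac1{\pi_\setu}-1\Big)\|w_\setu\|^2
 \le\frac1T\sum_{\gamma_\setu^p<1/T}\gamma_\setu^p\,\gamma_\setu^{4-2p}
 \le\Gamma\,T^{1-4/p}=\Gamma^{4/p}N^{1-4/p}.
\]

(ii) Put $M=8N$, $\Lambda=(2\log(16M^2))^{1/2}$ and $\eta=b_M^2/(K\Lambda)$. Let $X$
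be an $M\times M$ matrix of independent standard Gaussians, independent of
$\mathcal A$, and define
\[
 f_X(\bsy)=\eta\sum_{j,l\le M}X_{jl}\,y_jy_l,\qquad\text{so that}\quad
 I(f_X)=\frac\eta3\,{\rm tr}\,X .
\]
The event $\Omega=\{\max_{j,l}|X_{jl}|\le\Lambda\}$ has probability at least
$1-2M^2e^{-\Lambda^2/2}=7/8$. On $\Omega$ we have $f_X\in\mathcal B$ by
\eqref{eq:K}.

Run $\mathcal A$ on $f_X$, but stop it with output $0$ if it asks for more than
$4N$ values. (Outside $\mathcal B$ the algorithm may be extended arbitrarily.) Each
value is the Frobenius inner product of $X$ with a matrix of rank at most one. Let
$V$ be the span of the matrices so queried. Condition on the internal randomness
and, successively, on the observed values. Then the component of $X$ in $V$ is
known, and its component in $V^\perp$ remains standard Gaussian. So ${\rm tr}\,X$
is conditionally Gaussian, with variance equal to the squared Frobenius distance
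from the identity to $V$. Every matrix in $V$ has rank at most $4N$, so this
variance is at least $M-4N=4N$.

A Gaussian variable misses any given number by at least half a standard deviation
with probability greater than $3/5$. With that probability the stopped algorithm
has error at least $\eta\sqrt N/3$. By Markov's inequality, the probability that
$\Omega$ occurs and $\mathcal A$ is stopped is at most $1/4$. Therefore, with
probability at least $3/5-1/8-1/4>1/5$, we have $f_X\in\mathcal B$ and
$|I(f_X)-\mathcal A(f_X)|\ge\eta\sqrt N/3$. Averaging over $X$ shows that the
supremum in (ii) is at least $\eta\sqrt N/15$.
\end{proof}

For the sequence \eqref{eq:example}, the bounds (i) and (ii) agree up to a power of
$\log N$.

\section{Conclusion}

On $(\bsb,p,\eps)$-holomorphic integrands, the optimal exponent of convergence is
$2/p-1$ for deterministic algorithms and $2/p-1/2$ for randomized ones. The
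deterministic exponent is attained by digital nets. Restricting to equal weights
therefore costs nothing in the exponent, and the QMC rate $1/p$ of \cite{DLS} is
not optimal for any $0<p<1$.

Two finer questions are not settled here. First, if $\bsb\in\ell^p$ violates
Assumption~\ref{as:reg}, we obtain the equal weight rate $2/p-1$ only up to an
arbitrarily small $\delta$. The loss arises because there are only about $2^d/d$,
rather than $2^d$, irreducible polynomials of degree $d$. We do not know whether
it can be avoided. Second, the rule in Theorem~\ref{thm:rand} has weights of both
signs, and we do not know whether a randomized equal weight rule can reach the
exponent $2/p-1/2$.

\end{document}
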